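# Charge Quantization and Instantons in Matrix Theory on Noncommutative Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quotient conditions which define Matrix theory on $\mathbf T^p$ with a constant two-form field $B$. Kawano and Okuyama obtained noncommutative super Yang-Mills theory from one family of their solutions. We prove that for $p\le4$ every solution with finite D0-brane number and finite energy lives on a finitely generated projective module and carries its Chern numbers. We then prove that, if one entry of $B$ is irrational, every such module over the four-torus admits a smooth instanton or anti-instanton, and that the moduli space of these solutions is compact. The BPS bound is therefore the exact classical ground state energy in every charge sector.

## 1. Introduction

In Matrix theory [1], a torus is not put in as a space on which fields live. It is specified by quotient conditions on the coordinate matrices of D0-branes, and Taylor [2] recovered gauge theory on the dual torus by solving them. A background two-form field makes the dual torus noncommutative [3,4]. Kawano and Okuyama [5], and independently Cheung and Krogh [6], derived this directly for $N$ D0-branes and their images, and arrived at $U(N)$ super Yang-Mills theory with the Moyal product.

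More generally, a connection on any finitely generated projective module solves the quotient conditions [3]. These solutions and their dualities have been studied in detail [7,8] (see [9] for a review). In this work the module is an input. The conditions themselves only involve operators on a Hilbert space, so one may ask whether they have other solutions, for instance with unquantized brane charges.

A second question concerns the ground state in a given charge sector. Connes and Rieffel [10] answered it on the two-torus with connections of constant curvature. Astashkevich and Schwarz [11] found, in every dimension, the sectors which admit such connections. On the four-torus these are only the sectors where a quadratic form $\Delta$ in the eight charges vanishes.

For $\Delta\neq0$ one needs instantons. They were constructed on noncommutative $\mathbf R^4$ in [12]. On the torus, it was shown in [13] that an instanton, if there is one, minimizes the energy, and a Nahm transform was defined. Descriptions of the moduli spaces by string duality and spectral curves were proposed in [14]. See also [15] for the deformation theory on toric noncommutative manifolds and [16] for holomorphic Fourier-Mukai duality. To our knowledge, the existence of an instanton on a general module has not been proved.

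In this paper we settle both questions. For $p\le4$, finiteness of the D0-brane number and of the energy forces the module to be projective and the charges to be quantized. This is false for $p\ge5$. For $p=4$, every module admits a smooth BPS solution if and only if $B$ is *irrational*, by which we mean that at least one entry $B_{ij}$ is irrational. No Diophantine condition is needed, and the flat metric is arbitrary.

The commutative models for our arguments are Uhlenbeck's theorems [17] and Sedlacek's use of weak limits [18]. They rest on gauge fixing in small balls, which a noncommutative torus does not have. We instead embed a configuration in a flat one, in the spirit of universal connections [19]. We then smooth the resulting projection, as Schoen and Uhlenbeck smooth maps in the critical dimension [20]. Integrality of Chern numbers for projections of a given Sobolev class was proved in [21]. Our hypothesis bounds only the field strength.

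Section 2 defines the trace, the field strength and the charges of a general solution. Section 3 constructs the projective module. In section 4 we show that instantons cannot shrink when $B$ is irrational, and in section 5 we use this to construct them. Section 6 contains the discussion.

## 2. D0-Branes on Torus with Finite Energy

We measure the coordinates in units of the period $2\pi l_s$ and write $B(m,n)=B_{ij}m^in^j$. A *configuration* consists of a nonzero separable Hilbert space $H$, unitary operators $U_n$ ($n\in\mathbf Z^p$) and self-adjoint operators $X^1,\dots,X^p$ with

$$U_mU_n=e^{i\pi B(m,n)}U_{m+n},\qquad U_n^*X^iU_n=X^i+n^i. \tag{2.1}$$

The transverse matrices and the fermions commute with the $U_n$. The relation imposed in [5] is the case $H=\ell^2(\mathbf Z^p)\otimes\mathbf C^N$, $U_m|n\rangle=e^{i\pi B(m,n)}|m+n\rangle$. We denote by $M$ the algebra of bounded operators which commute with all $U_n$.

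The division of the trace by the number of images is made precise as in [22]. Call a positive operator $\omega$ a *unit cell* if $\sum_nU_n\omega U_n^*=1$. If $\chi$ is the indicator function of $[0,1)$, then $\chi(X^1)\cdots\chi(X^p)\cdots\chi(X^1)$ is a unit cell, as one sees by summing over $n^p$, then over $n^{p-1}$, and so on. For positive $x\in M$ put

$$\tau(x)={\rm Tr}\,(\omega^{1/2}x\,\omega^{1/2}).$$

If a bounded operator $Z$ intertwines two representations $U,U'$ with unit cells $\omega,\omega'$, the Hilbert-Schmidt norms obey

$$\|Z\omega^{1/2}\|_{HS}^2=\sum_n\|\omega'^{1/2}ZU_n\omega^{1/2}\|_{HS}^2=\|\omega'^{1/2}Z\|_{HS}^2 .$$

Hence $\tau$ is independent of $\omega$ and is a faithful normal trace. The D0-brane number is $d=\tau(1)$, and we assume $d<\infty$. We write $\|x\|$ for the operator norm, $\|x\|_2^2=\tau(x^*x)$, and $L^2(M)$ for the completion of $M$ in the latter norm.

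For a path $\gamma$ made of segments parallel to the axes, the Wilson line $W(\gamma)$ is the corresponding product of the operators $e^{isX^i}$. It commutes with each $U_n$ up to a phase, and it lies in $M$ if $\gamma$ is closed. Conjugation by $W(\gamma)$ preserves $M$ and maps unit cells to unit cells, so it preserves $\tau$. If $\gamma\gamma'$ is closed, the map

$$x\mapsto W(\gamma)\,x\,W(\gamma') \tag{2.2}$$

is therefore unitary on $L^2(M)$. It is strongly continuous in the lengths of the segments.

Since the $X^i$ are unbounded, we express finiteness of $\tau([X^i,X^j]^2)$ in exponentiated form. The configuration has *finite energy* if, for some $K$ and all real $s,t$,

$$\big\|[e^{isX^i},e^{itX^j}]\big\|_2\le K|st|. \tag{2.3}$$

This is equivalent to the existence of self-adjoint $F^{ij}\in L^2(M)$ with $[X^i,X^j]=iF^{ij}$, in the sense that

$$[e^{isX^i},e^{itX^j}]=-i\int_0^s\!ds'\!\int_0^t\!dt'\,e^{is'X^i}e^{it'X^j}F^{ij}e^{i(t-t')X^j}e^{i(s-s')X^i}. \tag{2.4}$$

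Clearly (2.4) implies (2.3) with $K=\max\|F^{ij}\|_2$. For the converse, put $a=e^{ihX^i}$ and $b=e^{ihX^j}$. The plaquette variables

$$F^{ij}_h=ih^{-2}(aba^{-1}b^{-1}-1) \tag{2.5}$$

are bounded in $L^2(M)$, so they have a weak limit point $F^{ij}$ as $h\to0$. The Leibniz rule gives

$$[a^k,b^l]=\sum_{0\le k'<k}\ \sum_{0\le l'<l}a^{k'}b^{l'}[a,b]\,b^{l-1-l'}a^{k-1-k'} .$$

Multiply by $a^{-k}b^{-l}$, pair with an element of $L^2(M)$, and let $kh\to s$, $lh\to t$. By the continuity of (2.2), the Riemann sums converge to (2.4). Negative $s,t$ follow by taking inverses. Equation (2.4) in turn shows that $F_h^{ij}\to F^{ij}$ in the norm of $L^2(M)$. The limit is self-adjoint because $\tau|F_h^{ij}-F_h^{ij*}|\le K^2h^2$.

We will use the ordered Wilson line $W(s)=e^{is_1X^1}\cdots e^{is_pX^p}$ and, for $0<\epsilon\le1$, the loops

$$w(s,u)=W(\epsilon s)^*\,W(\epsilon s+\epsilon u)\,W(\epsilon u)^* .$$

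To turn $W(s+u)$ into $W(s)W(u)$, one moves $e^{iu_iX^i}$ past $e^{is_jX^j}$ for each pair $i<j$. Applying (2.4) to each move, we find in $L^2(M)$

$$w(s,u)=1+i\epsilon^2\sum_iu_iA_i(s)+o(\epsilon^2),\qquad \|w(s,u)-1\|_2\le CK\epsilon^2|s||u|. \tag{2.6}$$

Here $A_i(s)=-\sum_{j>i}F^{ij}s_j$, so that $\partial_iA_j-\partial_jA_i=F^{ij}$.

With $F=\frac12F^{ij}d\sigma_i\wedge d\sigma_j$, the charges of a configuration for $p\le4$ are

$${\rm ch}=(d,f,q),\qquad f=2\pi\,\tau(F),\qquad q=2\pi^2\,\tau(F\wedge F). \tag{2.7}$$

For $p=4$ we identify a four-form with its coefficient. At this stage the charges are arbitrary real numbers.

Let $\mathcal T_B$ be the algebra of rapidly decreasing series in the $U_n$. From now on, a *module* is a finitely generated projective Hermitian $\mathcal T_B$-module. We use three known facts.

* For a smooth connection on a module, (2.7) depends only on the K-theory class [23].
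* The charges identify the K-group with the lattice $L_B=e^{-\iota_B}\Lambda^{\rm even}\mathbf Z^p$, where $\iota_B$ is contraction with $B$ [24].
* If $B$ is irrational, two modules with the same charges are isomorphic [25].

Now let $p=4$. The degree-two part of an element of $L_B$ is an integral form minus $q\,\iota_B(d\sigma_1\wedge\cdots\wedge d\sigma_4)$, and $q$ is an integer. If two elements have the same $f$, then $(q-q')B$ is an integral matrix. Consequently

$$\text{for irrational }B,\text{ an element of }L_B\text{ is determined by }d\text{ and }f. \tag{2.8}$$

Pass to an orthonormal frame for the metric $G_{ij}$ and put $\|F\|_G^2=\sum_{a<b}\|F^{ab}\|_2^2$. The potential energy of the compact directions in the action of [5] is $V=2\pi^2T_0\|F\|_G^2$, where $T_0$ is the D0-brane mass. Let $F_0^\pm$ be the self-dual and anti-self-dual parts of $F-\tau(F)/d$. Then

$$\Delta\equiv f\wedge f-2dq=\frac{4\pi^2d}{\sqrt{\det G}}\left(\|F_0^-\|_G^2-\|F_0^+\|_G^2\right),$$

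which gives the familiar bound [9,13]

$$\|F\|_G^2\ \ge\ \frac{|f|^2+\sqrt{\det G}\,|\Delta|}{4\pi^2d}. \tag{2.9}$$

For $\Delta\ge0$, equality holds exactly when $F^+$ is a scalar. We call such a configuration an *instanton*. Reversing the orientation changes the sign of $\Delta$ and gives anti-instantons. The form $\Delta$ is invariant under $e^{\iota_B}$.

## 3. Projective Modules from the Quotient Conditions

Consider $\mathcal H=L^2(\mathbf R^p)\otimes H$, with $U_n$ acting on the second factor. The commutant of the $U_n$ is $\mathcal N=\mathcal B(L^2(\mathbf R^p))\,\bar\otimes\,M$. Its trace per cell is ${\rm Tr}\otimes\tau$, which we again call $\tau$. The operators

$$Y^i=W(\epsilon s)^*\Big(\frac1{i\epsilon}\frac{\partial}{\partial s_i}\Big)W(\epsilon s) \tag{3.1}$$

commute with each other and satisfy (2.1).

Let $J$ be their joint spectral projection on $[0,1)^p$. It is a unit cell, and it identifies $\mathcal H$ with $\ell^2(\mathbf Z^p)\otimes\mathcal K$, where $\mathcal K=J\mathcal H$. Then $Y^i$ is the lattice position $\hat n^i$ plus an operator on $\mathcal K$ of norm at most one. An element $Z\in\mathcal N$ has Fourier coefficients $Z_n=JU_n^*ZJ$, and

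$$(ZZ')_n=\sum_me^{-i\pi B(n,m)}Z_{n-m}Z'_m,\qquad \|Z\|_2^2=\sum_n\|Z_n\|_{HS}^2,\qquad \|Z\|\le\sum_n\|Z_n\|. \tag{3.2}$$

This is the Moyal product of [5] with $N=\infty$.

Let $\mathcal A$ be the algebra of those $Z$ for which $\|Z_n\|_{HS}$ decreases rapidly. It is closed under holomorphic functional calculus, and finite matrices over the smooth torus are dense in it. Every projection $e\in\mathcal A$ is therefore equivalent in $\mathcal A$ to a finite one. Thus $e\mathcal H$ is the Hilbert completion of a module with endomorphism algebra $e\mathcal Ae$, and $eY^ie$ is a smooth connection on it.

Put $\alpha_u(Z)=e^{i\epsilon u\cdot Y}Ze^{-i\epsilon u\cdot Y}$, with generators $\delta_i=i\epsilon[Y^i,\cdot\,]$. The field strength of $eY^ie$ is

$$\Omega^{ij}=i\epsilon^{-2}\,e\,[\delta_ie,\delta_je]\,e. \tag{3.3}$$

We say that $Z$ has *range* $L$ if the Fourier transform of $u\mapsto\alpha_u(Z)$ is supported in $[-L,L]^p$. Such a $Z$ shifts each $Y^i$ by at most $L/\epsilon$, so $Z_n=0$ unless all $|n^i|\le L/\epsilon+1$. For $L\ge1$ we then have

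$$\|Z\|\le(5L/\epsilon)^{p/2}\|Z\|_2,\qquad \|\delta_iZ\|_2\le L\|Z\|_2 . \tag{3.4}$$

The first inequality follows from (3.2) by Cauchy-Schwarz, and the second is the spectral theorem for $\alpha$ on $L^2(\mathcal N)$.

We now embed $H$ in $\mathcal H$. Fix a real even Schwartz function $\eta$ of unit $L^2$ norm whose Fourier transform is supported in $[-1,1]^p$. Put $\Pi=|\eta\rangle\langle\eta|$ and $P=\Pi\otimes1$, so that $P\mathcal H\cong H$. For $x\in M$, the operator $\alpha_u(\Pi\otimes x)$ has the $M$-valued kernel

$$\eta(s+u)\,\eta(s'+u)\ w(s,u)\,W(\epsilon u)\,x\,W(\epsilon u)^*\,w(s',u)^*. \tag{3.5}$$

In general $P$ is not in $\mathcal A$. To smooth it, fix a real Schwartz function $\kappa$ such that $\int\kappa(u)e^{iu\cdot\xi}du$ equals one for $\xi\in[-2,2]^p$ and vanishes outside $[-3,3]^p$. Define

$$Q=\int du\,\kappa(u)\,\alpha_u(P),\qquad r=\epsilon^{-2}\|Q-P\|_2,\qquad \tilde\Omega^{ij}=i\epsilon^{-2}P[\delta_iQ,\delta_jQ]P. \tag{3.6}$$

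The operator $Q$ is self-adjoint and has range 3. Both $Q$ and $\delta_iQ=-\int du\,\partial_i\kappa(u)\,\alpha_u(P)$ are bounded in norm by constants depending only on $\kappa$.

We first show that $Q$ is close to a smooth projection when $r$ is small. The operator $R=Q^2-Q$ has range 6, and $\|R\|_2\le Cr\epsilon^2$ because $P^2=P$. By (3.4),

$$\|R\|\le Cr\,\epsilon^{2-p/2}\le Cr\qquad(p\le4). \tag{3.7}$$

This is where the dimension enters. If $r$ is below a fixed number $r_0$, the spectrum of $Q$ lies within $1/8$ of $\{0,1\}$. The spectral projection near 1 is

$$e=Q+g(Q)R,$$

where $g(z)=1/(1-z)$ near $0$ and $g(z)=-1/z$ near $1$. It lies in $\mathcal A$ because $Q$ does. Cauchy's formula bounds $g(Q)$, $\delta_ig(Q)$ and $\delta_ie$ in norm. Hence $\|e-Q\|_2+\|\delta_i(e-Q)\|_2\le Cr\epsilon^2$, and comparison of (3.3) with (3.6) gives

$$\|e-P\|_2\le Cr\epsilon^2,\qquad\|\Omega^{ij}-\tilde\Omega^{ij}\|_2\le Cr. \tag{3.8}$$

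The constants $C$ and $r_0$ do not depend on $\epsilon$, on $B$, or on the configuration.

Next we let $\epsilon\to0$. Note that $\mathcal N$, $\tau$ and $P$ do not depend on $\epsilon$. By (2.6), (3.5) and dominated convergence, the kernel of $Q$ is

$$\int du\,\kappa(u)\ \eta(s+u)\eta(s'+u)\Big[1+i\epsilon^2\sum_iu_i\big(A_i(s)-A_i(s')\big)\Big]$$

up to an error $o(\epsilon^2)$ in $L^2(\mathcal N)$. The function of $u$ multiplying $\kappa$ has its Fourier transform in $[-2,2]^p$, so the integral evaluates it at $u=0$. With $-\partial_i\kappa$ in place of $\kappa$, it evaluates the derivative. Therefore

$$Q=P+o(\epsilon^2),\qquad \delta_iQ=a_i+\epsilon^2b_i+o(\epsilon^2), \tag{3.9}$$

where $a_i=[\partial_i,P]$ and $b_i=i[A_i,P]$. The absence of an $\epsilon^2$ term in $Q$ is what allows the critical case $p=4$.

The operators $\delta_iQ-a_i$ are bounded in norm and tend to zero in $L^2$. Approximating $b_j$ by bounded elements, we see that $(\delta_iQ-a_i)b_j\to0$ in $L^2$. We may thus multiply the expansions:

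$$\delta_iQ\,\delta_jQ=a_ia_j+\epsilon^2(a_ib_j+b_ia_j)+o(\epsilon^2).$$

Since $\eta$ is real and even, $P\partial_iP=PA_iP=0$. It follows that $Pa_ia_jP=\langle\partial_i\eta,\partial_j\eta\rangle P$ is symmetric in $i,j$, and that

$$P(a_ib_j+b_ia_j)P=\Pi\otimes i\!\int\! ds\,\eta\,(A_j\partial_i\eta-A_i\partial_j\eta)=-\frac i2\,\Pi\otimes F^{ij}.$$

We have obtained

$$r\to0,\qquad \tilde\Omega^{ij}\to\Pi\otimes F^{ij}\ \text{ in }L^2(\mathcal N)\qquad(\epsilon\to0). \tag{3.10}$$

By (3.8) and (3.10), $e\to P$ and $\Omega\to\Pi\otimes F$ in $L^2$. All the charges are $L^2$ inner products of these operators, so the charges of $e$ converge to (2.7). They lie in the discrete set $L_B$, and hence are equal to (2.7) for small $\epsilon$.

For such $\epsilon$, the representations $H$ and $e\mathcal H$ are equivalent. Indeed, the center of $\mathcal N$ is generated by those $U_n$ which commute with all $U_m$. In any configuration, conjugation by $W(s)$ multiplies such a $U_n$ by $e^{is\cdot n}$, so its trace vanishes for $n\neq0$. Applying this to $X$ and to $eYe$, and using $\tau(e)=\tau(P)$, we get $\tau(ze)=\tau(zP)$ for every central $z$. By the comparison theorem for projections, $e$ and $P$ are equivalent in $\mathcal N$.

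More is true, for any $p$, if the configuration is *smooth*. By this we mean that $F^{ij}$ and all its iterated derivatives under $\nabla_i=i[X^i,\cdot\,]$ belong to $M$. Differentiating (2.4) at $s=0$ gives

$$e^{-itX^j}X^ie^{itX^j}=X^i-\int_0^tdt'\,e^{-it'X^j}F^{ij}e^{it'X^j}.$$

Thus moving $\nabla_i$ through a conjugation by $e^{itX^j}$ costs a commutator with this integral. By induction on $k$, the conjugation preserves elements with $k$ bounded derivatives, with bounds polynomial in $t$. The same formula gives $\partial_iW(s)=iW(s)(X^i+\beta_i(s))$, where $\beta_i(s)\in M$ is a sum of integrals of conjugates of $F$. Hence

$$Y^i=\frac1{i\epsilon}\partial_i+X^i+\beta_i(\epsilon s),\qquad \|\beta_i(s)\|\le C|s|\max\|F^{jl}\|. \tag{3.11}$$

Take $\epsilon=1$. For smooth $x$, all $u$-derivatives of the kernel (3.5) exist and decrease rapidly in $s,s'$. So $\Pi\otimes x$ is smooth for $\alpha$ in $L^2(\mathcal N)$, which means that it lies in $\mathcal A$. In particular $P\in\mathcal A$. Compressing (3.11) by $P$, we find on $P\mathcal H\cong H$

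$$X^i=P\hat n^iP+\mathsf A^i,\qquad \mathsf A^i=P(Y^i-\hat n^i)P-\Pi\otimes\!\int\! ds\,\eta^2\beta_i\ \in\ P\mathcal AP. \tag{3.12}$$

The decay of the coefficients $P_n$ and $\mathsf A^i_n$ is controlled by $d$ and the norms $\|\nabla^kF\|$ alone. In the end we have shown the following.

**Theorem 1.** *Let $B$ be arbitrary. If $p\le4$, the Hilbert space of any configuration with finite $d$ and finite energy is the completion of a module $\mathcal E$, and the charges (2.7) are those of $\mathcal E$. For every $p$, a smooth configuration with finite $d$ is a smooth connection on a module.*

For smooth fields the other matrices are endomorphisms of $\mathcal E$. The Matrix theory action per unit cell is then, term by term, the super Yang-Mills action on $\mathcal E$. The action of [5] is the case where $\mathcal E$ is free.

Charge quantization fails for $p=5$, because of singular connections of the type studied in [26]. Take $B=0$ and two points of the dual torus, separated along the fifth circle by a fraction $\ell\in(0,1)$ of its length. Choose a smooth map from their complement to $S^4$ which is radially constant of degree $\pm1$ near the two points, and constant outside a neighborhood of the segment joining them. Pull back the one-instanton connection.

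The curvature is $O(\rho^{-2})$ at distance $\rho$ from either point, so it is square integrable. Parallel transport defines $e^{isX^i}$, and (2.3) holds because almost every plaquette misses both points. The $1234$ component of $q$ is the average instanton number of the slices $\sigma_5={\rm const}$. This is $\pm\ell$, which is not an integer. Products with circles give examples for all $p>5$.

## 4. Absence of Small Instantons

From now on $p=4$. Let $B$ be irrational, and fix $(d,f,q)\in L_B$ with $d>0$ and $\Delta\ge0$. Suppose that $X_k$ are smooth instantons in backgrounds $(B_k,G_k)$, and that

$$B_k\to B,\qquad G_k\to G,\qquad d_k\to d,\qquad f_k\to f,\qquad\Delta_k\le\Delta. \tag{4.1}$$

We will show that a subsequence converges to a smooth instanton with charges $(d,f,q)$. Since each $X_k$ saturates (2.9),

$$\limsup_k\|F_k\|_G^2\le\frac{|f|^2+\sqrt{\det G}\,\Delta}{4\pi^2d}. \tag{4.2}$$

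In particular (2.3) holds with one constant $K$ for all $k$.

We first take a limit of the Wilson loops. For a fixed sequence of directions, a closed loop $W_k(\gamma)$ is locally Lipschitz in $L^2$ as a function of its side lengths, uniformly in $k$. To see this, use (2.3) to move the added segments to one end, where they form a small closed loop. By the Arzelà-Ascoli theorem, we may pass to a subsequence along which $\tau_k(W_k(\gamma))$ converges for every closed $\gamma$.

Extend the limit by zero to open paths. It is then a positive definite class function on the group of paths, which is the free product of four copies of $\mathbf R$. The GNS construction gives a finite von Neumann algebra with a trace $\tau$ and unitaries $W(\gamma)$. Let $M$ be the subalgebra generated by the closed loops.

The bound (2.3) passes to the limit. The maps (2.2) are continuous on loops by the Lipschitz bound, and hence strongly continuous on $L^2(M)$. These were the only properties used to derive (2.4), (2.6) and (3.10), provided $Q$ and $\delta_iQ$ are defined by their kernels. So the limit has a field strength $F\in L^2(M)$ for which these equations hold.

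This $F$ is the weak limit of $F_k$, in the sense that for every closed $\gamma$

$$\tau_k\big(F_kW_k(\gamma)\big)\to\tau\big(FW(\gamma)\big). \tag{4.3}$$

Indeed, by (2.4) the plaquette variable $F_{k,h}$ is an average of terms $W_k(\gamma_1)F_kW_k(\gamma_2)$, with paths of length $O(h)$ and $\gamma_1\gamma_2$ closed. Moving these Wilson lines onto $W_k(\gamma)$ inside the trace gives $|\tau_k((F_{k,h}-F_k)W_k(\gamma))|\le C_\gamma h$, uniformly in $k$. Letting $k\to\infty$ and then $h\to0$ proves (4.3). With the trivial loop, we see that the limit has charges $(d,f,q')$ for some $q'$.

These charges belong to $L_B$. At fixed $\epsilon$, each of $r^2$, $\|\tilde\Omega^{ij}\|_2^2$, $\tau(\tilde\Omega)$ and $\tau(\tilde\Omega\wedge\tilde\Omega)$ is a finite sum of integrals of traces of Wilson loops against fixed integrable weights. Their values for $X_k$ therefore converge to their values in the limit. Choose $\epsilon$ small using (3.10), and then $k$ large. Equation (3.8), applied to $X_k$, gives an element of $L_{B_k}$ as close as we wish to $(d,f,q')$. Since $B_k\to B$, the form $e^{\iota_B}(d,f,q')$ is integral.

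Now (2.8) gives $q'=q$, so no instanton number is lost. The algebraic bound (2.9) applies to $F$, and with (4.2) it yields $\limsup\|F_k\|_G\le\|F\|_G$. Expanding the square and using (4.3), we obtain

$$\limsup_k\|F_k-F_{k,h}\|_G^2\le\|F-F_h\|_G^2 . \tag{4.4}$$

The right side tends to zero as $h\to0$, while $\|F^{ij}_{k,h}\|\le2/h^2$. Thus $F_k$ is uniformly bounded up to a remainder which is small in $L^2$.

We next turn this into a bound on $F_k$ itself. Consider any smooth instanton, work in an orthonormal frame, and put $\Lambda^2=\max\|F^{ab}\|$. The constants below are uniform for metrics near $G$. We claim that

$$\|\nabla^jF\|\le C_j\Lambda^{2+j}. \tag{4.5}$$

Since $F^+$ is a scalar, the Bianchi identity gives $\nabla_aF^{ab}=0$. Let $D=\sum_a\nabla_a\nabla_a$. Commuting derivatives as usual gives

$$D\,\nabla^jF=\sum_{l=0}^j\nabla^lF*\nabla^{j-l}F,$$

where $*$ stands for bilinear expressions with constant coefficients.

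There is also a maximum principle. If $y\ge0$ is a smooth element of $M$, choose a state $\varphi$ with $\varphi(y)=\|y\|$. The function $\varphi(e^{isX^a}ye^{-isX^a})$ is maximal at $s=0$, so $\varphi(Dy)\le0$.

The lattice plays no role in (4.5), so we may rescale to $\Lambda=1$. Let $y_j$ be the sum of the squares of the components of $\nabla^jF$, which are self-adjoint, and let $m=\|y_j\|$. Assuming (4.5) below order $j$, we have for some $C>0$

$$Dy_j\ge-C(m+1),\qquad Dy_{j-1}\ge2y_j-C .$$

Apply the maximum principle to $y=y_j+Cy_{j-1}$. Since $\varphi(y_j)\ge m-C\|y_{j-1}\|$, it gives

$$0\ge-C(m+1)+2C\big(m-C\|y_{j-1}\|\big)-C^2 .$$

This bounds $m$ and proves (4.5) by induction.

Return to the original scale, suppose that $\Lambda\ge1$, and use the construction of section 3 with $\epsilon=1/\Lambda$. Let $Z=\Pi\otimes F^{ab}$ for a component of norm $\Lambda^2$. By (3.11) and (4.5), $\|\delta_iZ\|\le C\Lambda^2$. Hence the average $Z^{(L)}=\int du\,L^4\kappa(Lu)\,\alpha_u(Z)$ satisfies $\|Z-Z^{(L)}\|\le C\Lambda^2/L$.

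For any $x\in M$, split $F^{ab}=x+(F^{ab}-x)$ inside this average. The second term has range $3L$, and we apply (3.4) to it. The result, for $L\ge1$, is

$$\Lambda^2\le\frac{C\Lambda^2}{L}+C\|x\|+CL^2\Lambda^2\,\|F^{ab}-x\|_2 . \tag{4.6}$$

Fix $L$ so that the first term is at most $\Lambda^2/4$. If $\|F^{ab}-x\|_2\le1/(4CL^2)$, it follows that $\Lambda^2\le2C\|x\|$.

By (4.4), we can apply this to $X_k$ with $x=F_{k,h}^{ab}$, for one small $h$ and all large $k$. So $\|F_k\|$ is bounded uniformly in $k$, and by (4.5) so is every $\|\nabla^jF_k\|$.

It remains to extract a limit. Write $X_k$ in the form (3.12). The Fourier coefficients of $P_k$ and $\mathsf A_k$ decrease rapidly, uniformly in $k$. The positive operator $(P_k)_0=JP_kJ$ has trace $d_k$. Discard its kernel, on which all the coefficients and their adjoints vanish. Embed the rest of $\mathcal K$ in $\ell^2(\mathbf N)$ by listing the eigenvectors in order of decreasing eigenvalue.

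Let $J_N$ project on the first $N$ basis vectors. Then $\|P_k(J-J_N)\|^2\le d_k/N$, so any $Z=P_kZP_k$ obeys

$$\|Z_n(J-J_N)\|_{HS},\ \ \|(J-J_N)Z_n\|_{HS}\ \le\ \|Z\|_2\sqrt{d_k/N}.$$

Along a subsequence, every coefficient of $P_k$ and $\mathsf A_k$ therefore converges in Hilbert-Schmidt norm. By the uniform decay, $P_k\to P_\infty$ and $\mathsf A_k\to\mathsf A_\infty$ in all the seminorms of $\mathcal A$.

The product (3.2) is jointly continuous in its factors and in $B$. Hence $P_\infty$ is a projection for the background $B$, and $P_\infty\hat nP_\infty+\mathsf A_\infty$ is a smooth connection whose curvature is the limit of the $F_k$. It is an instanton for the metric $G$. Its first two charges are $d$ and $f$, and by (2.8) the third is $q$. This proves the assertion made after (4.1).

## 5. Instantons on Noncommutative Four-Torus

Let $B$ be irrational, and let $\mathcal E$ be a nonzero module with charges $(d,f,q)=e^{-\iota_B}v$, where $v$ is integral. We orient the torus so that $\Delta\ge0$. If $\Delta=0$, the charges equal $d\,e^{f/d}$, and a connection of constant curvature exists [11]. We therefore assume $\Delta>0$ and construct a sequence satisfying (4.1).

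Choose rational matrices $B_k\to B$ and metrics $G_k\to G$ with rational vielbeins. The class $e^{-\iota_{B_k}}v$ has the same $\Delta$, and it has positive D0-brane number for large $k$.

For rational $B_k$ the theory is an ordinary gauge theory [7,9]. In a suitable integral basis, $B_k$ consists of two $2\times2$ blocks. For a block with denominator $N$, represent the two generators by $e^{i\sigma_1}$ and $e^{i\sigma_2}$ times $N\times N$ clock and shift matrices. This identifies $\mathcal T_{B_k}$ with the sections of ${\rm End}\,\mathcal W$. Here $\mathcal W$ is a 't Hooft bundle with constant scalar curvature, on an ordinary torus $S$ with periods $2\pi/N$ in the directions of each block.

Every module is the space of sections of $\mathcal W\otimes\mathcal V$ for a vector bundle $\mathcal V$ on $S$. A connection on $\mathcal V$ gives a smooth configuration, whose field strength differs from that of $\mathcal V$ by a constant scalar. The trace $\tau$ is a positive multiple of $\int_S{\rm tr}$. Thus the first two charges are determined by the rank and first Chern class of $\mathcal V$, and $\Delta$ is a positive multiple of

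$$\langle\mu^2\rangle=c_1^2-2\,{\rm rk}\cdot{\rm ch}_2,\qquad\mu=({\rm rk},c_1,{\rm ch}_2).$$

The class $e^{-\iota_{B_k}}v$ corresponds to some $\mu\in H^{\rm even}(S,\mathbf Z)$ with positive rank and $\langle\mu^2\rangle>0$.

Because the vielbein is rational, the Hodge star preserves $H^2(S,\mathbf Q)$. Choose a nonzero integral self-dual form $\lambda$ such that $c_1^+$ is a multiple of $\lambda$. There is an orthogonal complex structure on $S$ whose Kähler form is a positive multiple of $\lambda$. It makes $S$ an abelian surface polarized by $\lambda$, and $c_1$ is of type $(1,1)$.

We now use Theorem 0.1 of Yoshioka [27]. Let $\mu_0$ be a primitive class on an abelian surface, with positive rank, first Chern class of type $(1,1)$, and $\langle\mu_0^2\rangle\ge2$. For a polarization outside a locally finite set of walls, the moduli space of stable sheaves of class $\mu_0$ is deformation equivalent to $\hat S\times{\rm Hilb}^{\langle\mu_0^2\rangle/2}(S)$. In particular it is not empty.

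Our $\mu$ is a positive multiple of such a $\mu_0$, because the form $\langle\mu^2\rangle$ is even. Apply the theorem in a chamber whose closure contains $\lambda$. Slope semistability extends from a chamber to its closure [28]. Taking a direct sum, we obtain a torsion-free sheaf of class $\mu$ which is slope semistable for $\lambda$.

Let $\mathcal V$ be the double dual of the sum of its slope-stable Jordan-Hölder factors. This is a direct sum of stable vector bundles of equal slope. It has the rank and $c_1$ of $\mu$, and its ${\rm ch}_2$ is at least that of $\mu$.

By Donaldson's theorem [29], a stable bundle on a projective surface has a Hermitian-Einstein connection. So $\mathcal V$ has a connection whose self-dual curvature is a constant scalar. The corresponding configuration $X_k$ is a smooth instanton. Its charges $d_k$ and $f_k$ are those of $e^{-\iota_{B_k}}v$, and $\Delta_k\le\Delta$.

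This sequence satisfies (4.1). Section 4 gives a smooth instanton on a module with the charges of $\mathcal E$, and by [25] that module is isomorphic to $\mathcal E$.

Section 4 also applies to any sequence of smooth instantons on $\mathcal E$ itself, with $B_k=B$ and $G_k=G$. In that case $P_k$ is conjugate to $P_\infty$ by smooth unitaries tending to one, so the subsequence converges after gauge transformations. We arrive at our main result.

**Theorem 2.** *Let $p=4$, let at least one entry of $B$ be irrational, and let $G$ be any flat metric. Every nonzero module admits a smooth instanton if $\Delta\ge0$, and a smooth anti-instanton if $\Delta\le0$. The space of these solutions modulo gauge transformations is compact in the smooth topology. The minimum of the potential energy over all finite-energy configurations with the charges $(d,f,q)$ of the module is attained, and equals*

$$V_{\min}=\frac{T_0}{2d}\left(|f|^2+\sqrt{\det G}\ \big|f\wedge f-2dq\big|\right). \tag{5.1}$$

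## 6. Discussion

We have started from the quotient conditions alone and found that, for $p\le4$, the charge sectors of finite energy are exactly those of gauge theory on projective modules. The theory obtained in [5] is the sector $(N,0,0)$. On the irrational four-torus, we have found that every sector contains a smooth configuration saturating the BPS bound. This extends the existence theorem of Connes and Rieffel [10] to four dimensions, where the minima in general do not have constant curvature.

The hypothesis on $B$ in Theorem 2 cannot be weakened. For rational $B$, take $\mathcal V$ in section 5 of rank two with $c_1=0$ and $c_2=1$. A smooth solution saturating (2.9) would be an ordinary instanton of charge one on a flat four-torus, and there is none [29].

The reason for the difference is (2.8). An instanton which shrinks to a point removes a charge $(0,0,q)$ from the system, and such a charge exists in $L_B$ only when $B$ is rational. This is distinct from the resolution of singularities in [8,12], which requires a nonzero self-dual part of the noncommutativity. Our moduli spaces may contain reducible solutions, and we do not claim that they are smooth.

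All our results are classical. For a configuration which has finite energy but is not smooth, we have identified the module and the charges, but we have not constructed a gauge in which the potential has a square-integrable derivative. We have also not determined the topology of the moduli spaces. With existence and compactness established, one can now ask whether they agree with the spectral curve description of [14].
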